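\documentclass[11pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{defn}[thm]{\bfseries Definition}

\def\set#1{\{#1\}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\TM{THR \circ MAJ}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bounded precision sign-representations of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponentiation turns a comparison of maxima of affine functions into the sign
of a short sum. For this reason short nearest neighbor representations and linear decision
lists give sign-representations of small rank, but with numbers
that have exponentially many bits. We show that such numbers cannot be avoided, even if the
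rank is allowed to grow almost exponentially.
An explicit function is given that has a sign-representation over $\set{1,2}$ with $O(n)$ terms and
requires $\TM$ circuits of size $2^{\Omega(\sqrt n/\log n)}$. This settles a problem
of Hansen and Podolskii.
Exponential $\TM$ lower bounds are also given for a linear decision list of linear length
and for a function of linear nearest neighbor complexity. Hence large weights add power to
linear decision lists, which answers a question of Chattopadhyay, Mahajan, Mande and Saurabh.
It also follows that efficient unbounded-error protocols may need doubly exponentially small bias.
The proofs use entropy and couplings of the rows and columns of a matrix.
\end{abstract}

\section{Introduction}\label{intro}

A sign-representation of a Boolean function is a real function with the same sign on every input.
If the variables are split into two groups then it can be viewed as a matrix, and the
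smallest possible rank of this matrix is the \emph{sign-rank} of the function.
Sign-rank is the standard tool for proving lower bounds for $\TM$ circuits, that is,
depth-2 threshold circuits with small weights on the bottom level.

The same tool works for some models with large weights. In a nearest neighbor representation
the value of the function is decided by the largest of a few affine functions.
Hajnal, Liu and Tur\'an~\cite{HLT}, and Hansen and Podolskii~\cite{HP} in the setting of
max-plus threshold functions, replace every affine function $L$ by $K^L$ for a large $K$,
and add up the results with the appropriate signs. The largest term determines the sign of
the sum, and every term has rank one. The sum can be written as a polynomial over the domain
$\set{1,2}$. Its degree may be exponential, and its values may have exponentially many bits.

The question studied here is whether this blow-up is necessary: can the large numbers be traded for
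a moderate number of additional terms?
Hansen and Podolskii showed that polynomials over $\set{1,2}$ with polynomially many terms
and polynomial degree compute exactly the functions in $\TM$, and left open whether unrestricted degree gives a
larger class. A related question, raised in~\cite{CMMS}, is whether every linear decision list
is equivalent to one with polynomially bounded length and weights.
Sign-rank cannot separate these classes, as all the functions involved have
small sign-rank for every splitting of the variables.

We therefore consider the rank of a sign-representation together with its \emph{precision}, the logarithm of the
ratio of its largest and smallest absolute values.
The main result (Theorem~\ref{th:main}) is a trade-off between the two for a family of functions
called selection functions. Exponentiation gives these functions sign-representations of small rank.
We show that they have no representation with substantially smaller precision, unless the rank is almost exponential.

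Both questions are answered as consequences. There is a function that has a sign-representation over $\set{1,2}$
with $O(n)$ terms, but needs $\TM$ circuits of size $2^{\Omega(\sqrt n/\log n)}$.
There is a linear decision list of length $O(n)$ that needs $\TM$ circuits
of size $2^{\Omega(n^{1/4}/\log n)}$, and so it has no short equivalent with small weights.
The same lower bound holds for a function with $O(n)$ prototypes.
As far as we know, these are the first superpolynomial $\TM$ lower bounds for explicit functions that have
polynomial sign-rank for every splitting of the variables.

The trade-off also applies to communication complexity. We give a function with an
unbounded-error protocol of cost $O(\log n)$ for which every protocol of cost $o(n^{\delta}/\log n)$ has bias
$2^{-2^{\Omega(n^{1-\delta})}}$, where $0<\delta<1/2$ is any constant.
Some remaining problems are listed in the last section.

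\section{Related work}

Goldmann, H{\aa}stad and Razborov~\cite{GHR} showed that in depth-2 threshold circuits large weights on the
bottom level can be eliminated if the top gate has small weights.
Exponential lower bounds for $\TM$ were obtained from Forster's theorem on sign-rank~\cite{Forster} by
Forster \emph{et al.}~\cite{FKLMSS}, and later by Razborov and Sherstov~\cite{RS}.
Chattopadhyay and Mande~\cite{CM} separated $\TM$ from $THR \circ THR$ by proving that a decision
list of equalities has large sign-rank. Our functions resemble theirs, but the equalities are tested under a
promise that makes the sign-rank small.
Recent work includes Bun and Juvekar~\cite{BJ} on the sign-rank of intersections, and
Li \emph{et al.}~\cite{LRWW}, who characterize $\TM$ by sigmoid networks.

The papers closest to ours are Hansen and Podolskii~\cite{HP} and
DiCicco, Podolskii and Reichman~\cite{DPR}. The first one contains a degree lower bound for polynomials with a constant number
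of terms. The second one characterizes the subfunctions of functions with polynomially many real, resp., Boolean
prototypes as max-plus threshold functions with arbitrary, resp., polynomial weights.
It notes that these two classes differ if large weights add power to linear decision lists.
The bit complexity of prototypes is studied by Kilic, Sima and Bruck~\cite{KSB}.

Lower bounds for precision are known when the form of the representation is fixed.
Goodman, Pollack and Sturmfels~\cite{GPS} showed that planar point configurations may need
coordinates with exponentially many bits, and Kang and M\"uller~\cite{KM} proved such bounds for
dot product representations of graphs in a given dimension.
Podolskii~\cite{Pod} proved doubly exponential weight bounds for polynomials of a given degree.
In our setting the dimension is allowed to increase.
Buhrman, Vereshchagin and de Wolf~\cite{BVW} and Sherstov~\cite{Sherstov} gave functions of small sign-rank
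and exponentially small discrepancy, for which efficient protocols have exponentially small bias.
We use their functions as building blocks.

Several ingredients of the proof have well-known relatives.
Lemma~\ref{le:couple} is an entropy version of the normalization in Forster's theorem.
Bases of maximal volume and the volume doubling argument of Lemma~\ref{le:exc} are used in
online learning, see~\cite{AK, RVR}.
Averaging over correlated inputs to obtain a univariate polynomial, as in Lemma~\ref{le:corr}, is in the spirit of
Razborov~\cite{Razborov}. The final step is the trace bound for the rank of a perturbed identity matrix, see Alon~\cite{Alon}.

\section{Preliminaries}

Boolean functions have inputs from $\set{0,1}^n$ and values $\pm 1$. Logarithms are to base 2, and
$[m]=\set{1,\ldots,m}$. For vectors, $a \le b$ (resp., $a<b$) means that $a_i \le b_i$ (resp., $a_i<b_i$) for \emph{every} $i$.
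The all-1 vector is ${\bf 1}$, and $a_S$ is the restriction of $a$ to the coordinates in $S$.
Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D$.
A function $F(x,y)$ is identified with the matrix having rows $x$ and columns $y$.

\begin{defn}
Let $F$ be a matrix with entries $\pm 1$, some of which may be undefined. A real matrix $M$
is a \emph{sign-representation of $F$ with precision $B$} if
\begin{itemize}
\item[$\bullet$] $F(x,y) M(x,y) \ge 1$ whenever $F(x,y)$ is defined,
\item[$\bullet$] $|M(x,y)| \le 2^B$ for every $x$ and $y$.
\end{itemize}
\end{defn}

We use the following models for a function $f(z_1,\ldots,z_n)$.
A \emph{sign-representation over $\set{1,2}$} is a real polynomial $p$ such that
$f(z) p(2^{z_1},\ldots,2^{z_n})>0$ for every $z$.
A \emph{$\TM$ circuit} is a threshold gate with real weights applied to threshold gates with integer weights.
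Its \emph{size} is the number of bottom gates plus the sum of the absolute values of their weights.
A \emph{linear decision list} is a sequence of tests $\lambda_j(z) \ge 0$ with outputs $\pm 1$, where the $\lambda_j$
are affine functions with integer coefficients and the last test is always true. Its value is the output of the first true test.
Its \emph{weight} is the largest sum of the absolute values of the coefficients in a test.

A \emph{max-plus representation} is a set of affine functions with integer coefficients, labeled $\pm1$, such that for every $z$
all the functions that are largest at $z$ have label $f(z)$.
A \emph{nearest neighbor representation} is a set of prototypes in $\R^n$, labeled $\pm 1$, such that for every $z$ all the
prototypes closest to $z$ have label $f(z)$. The least number of prototypes is $NN(f)$.

\begin{defn}
Let $g : U \times V \to \set{-1,1}$ and let $\mu$ be a distribution on $U \times V$. Then
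\[
\disc_\mu(g)=\max_{U' \subseteq U,\ V' \subseteq V}\Big|\sum_{u \in U',\, v \in V'} \mu(u,v)g(u,v)\Big| .
\]
The \emph{discrepancy} $\disc(g)$ is the minimum of $\disc_\mu(g)$ over all $\mu$.
\end{defn}

Two known discrepancy bounds are needed, both for $U=V=\set{0,1}^k$.

\begin{prop}\label{pr:gadget}
\begin{itemize}
\item[a)] (Sherstov~\cite{Sherstov})
There is an explicit function $g(u,v)=\sgn(w_0+\sum_{j=1}^k w_ju_jv_j)$ with values $\pm1$ such that $\disc(g)=2^{-\Omega(k)}$.
\item[b)] (Buhrman, Vereshchagin, de Wolf~\cite{BVW})
Let $OMB_k(u,v)=(-1)^j$, where $j$ is the largest index with $u_j=v_j=1$, and $j=0$ if there is none.
Then $\disc(OMB_k)=2^{-\Omega(k^{1/3})}$.
\end{itemize}
\end{prop}

\section{Selection functions}\label{sec:sel}

In this section we define the functions used for the separations and give short representations for them.

\begin{defn}
Let $g : U \times V \to \set{-1,1}$, $m \ge 1$, $\tau \ge 2$, $T=2^\tau$ and $Q=\set{0,\ldots,T-1}^m$.
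The \emph{selection function} $SEL=SEL_{g,m,\tau}$ has rows $x=(a,u) \in Q \times U^m$ and
columns $y=(b,v) \in Q \times V^m$. It is defined if $a \le b$, and
\begin{itemize}
\item[$\bullet$] if $a<b$ then $SEL(x,y)=1$,
\item[$\bullet$] otherwise $SEL(x,y)=g(u_i,v_i)$, where $i$ is the first index with $a_i=b_i$.
\end{itemize}
The entries with $a<b$ are called \emph{interior}.
\end{defn}

If $U=V=\set{0,1}^k$ and the $a_i$, $b_i$ are written in binary, then $SEL$ is a partial Boolean function of
$2m(\tau+k)$ variables. An \emph{extension} is a total function that agrees with it where it is defined.

\begin{prop}\label{pr:upper}
\begin{itemize}
\item[a)] If $g$ is as in Proposition~\ref{pr:gadget} a), then some extension of $SEL$ has a sign-representation over $\set{1,2}$
with at most $m(3k+1)+1$ terms.
\item[b)] If $g=OMB_k$, then some extension $f$ of $SEL$ has a linear decision list of length $m(k+1)+1$.
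\item[c)] This $f$ is obtained by fixing one variable in a function $f'$ with $NN(f') \le m(k+1)+1$.
\end{itemize}
\end{prop}

\begin{proof}
For part \emph{a)}, we may assume that the $w_j$ are integers.
Let $h_0=1$ and $h_i=w_0+\sum_j w_ju_{ij}v_{ij}$ for $i \in [m]$. These are nonzero integers.
Let $K$ be a power of 2 that is larger than every possible value of $|h_i|+1$. Put $e_0=0$ and
$e_i=(m+1)(a_i-b_i+1)-i$, and consider
\begin{equation}\label{eq:sum}
\sum_{i=0}^m K^{e_i}h_i .
\end{equation}
The exponents are distinct modulo $m+1$, so by the choice of $K$ the term with the largest exponent determines the sign.
If $a_i<b_i$ then $e_i<0$, and if $a_i=b_i$ then $e_i=m+1-i>0$. Thus the sign of (\ref{eq:sum}) is an extension of $SEL$.
For an input bit $z$ write $\tilde z=2^z=z+1$. In the new variables $h_i$ has at most $3k+1$ terms, and $K^{e_i}$ is
a constant times a monomial with integer exponents. Multiplying by a suitable monomial makes all exponents nonnegative.

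For part \emph{b)}, the list has a block of tests for $i=1,\ldots,m$, in this order. Block $i$ consists of the tests
\[
3(a_i-b_i)+u_{ij}+v_{ij}-2 \ge 0 \qquad (j=k,k-1,\ldots,1)
\]
with outputs $(-1)^j$, followed by $a_i-b_i \ge 0$ with output 1. The final test has output 1.
If $a_i<b_i$ then every test of block $i$ is false, and if $a_i=b_i$ then the block outputs $OMB_k(u_i,v_i)$.

Part \emph{c)} is a special case of simulations in~\cite{HP, DPR}, and we recall the argument.
Let the tests be $\lambda_1,\ldots,\lambda_\ell$, and let $W$ be an integer larger than all values of $|2\lambda_j+1|$. Then
the first true test is the one for which $L_j=W^{\ell-j}(2\lambda_j+1)$ is the unique maximum.
Write $L_j(z)=\langle \omega_j,z\rangle+\gamma_j$. For a large $C$, take the prototypes
$(\omega_j/2,\ (C-\gamma_j-\|\omega_j\|^2/4)^{1/2})$, labeled by the outputs.
The squared distance of $(z,0)$ from the $j$'th prototype is $\|z\|^2+C-L_j(z)$.
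After a small perturbation removing the ties at the points $(z,1)$, these prototypes represent a function $f'$ with $f'(z,0)=f(z)$.
\end{proof}

\section{Low-rank matrices and couplings}

In this section we prove three lemmas on matrices of small rank. The first one is standard.

\begin{lem}\label{le:basis}
Let $N$ be a matrix of rank at most $r$ with entries in $[-\beta,\beta]$.
\begin{itemize}
\item[a)] There are vectors $p(x) \in [-1,1]^r$ and $q(y) \in [-\beta,\beta]^r$ with $N(x,y)=\langle p(x),q(y)\rangle$.
\item[b)] If $N$ is a $U \times V$ matrix then $|\E_\mu\, g(u,v)N(u,v)| \le 4r\beta\disc_\mu(g)$.
\end{itemize}
\end{lem}

\begin{proof}
Among the square submatrices whose order is the rank of $N$, take one whose determinant has the largest absolute value.
By Cramer's rule, every row of $N$ is a combination of the rows meeting this submatrix with coefficients in $[-1,1]$. This gives part \emph{a)}.
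The bilinear form with matrix $\mu g$ attains its maximum over vectors with entries in $[-1,1]$ at $\pm1$ vectors, and these split $U \times V$ into four
rectangles. So the maximum is at most $4\disc_\mu(g)$, and part \emph{b)} follows from part \emph{a)}.
\end{proof}

The next lemma says that a random row and column can be made almost independent without making the corresponding entry much smaller.

\begin{lem}\label{le:couple}
Let $N$ have rank at most $r$, and let $(x,y,w)$ be finite random variables, where $x$ is a row and $y$ is a column.
Assume that for every value of $w$, the matrix $N$ has no zero on the product of the conditional supports of $x$ and $y$.
Then there are random variables $(x',y',w)$ such that $(x',w)$ has the distribution of $(x,w)$, $(y',w)$ has the distribution of $(y,w)$, and
\[
I(x';y' \mid w) \le \log r, \qquad \E\log|N(x',y')| \ge \E \log|N(x,y)|-\tfrac12\log r .
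\]
\end{lem}

\begin{proof}
It is enough to consider a fixed value of $w$. Let $\sigma_1$ and $\sigma_2$ be the distributions of $x$ and $y$, and restrict $N$ to their supports.
By Sinkhorn's theorem~\cite{Sinkhorn}, a matrix with positive entries can be scaled to have any given positive row and column sums with equal totals.
So there is a matrix $A(x,y)=\alpha(x)\beta(y)N(x,y)$ such that $R(x,y)=A(x,y)^2$ is a distribution with marginals $\sigma_1$ and $\sigma_2$.
We let $(x',y')$ have distribution $R$.

Let $\Pi$ be the orthogonal projection onto the row space of $A$, and let $\ell(y)=\|\Pi e_y\|^2$, where $e_y$ is a unit coordinate vector.
Then $\sum_y \ell(y)=\tr \Pi \le r$. The entry $A(x,y)$ is the inner product of row $x$ with $\Pi e_y$, and so $R(x,y) \le \sigma_1(x)\ell(y)$.
Put $\psi(x,y)=\log\big(R(x,y)/(\sigma_1(x)\sigma_2(y))\big)$. For every distribution $\pi$ with marginals $\sigma_1$ and $\sigma_2$, Jensen's inequality gives
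\[
\E_\pi \psi \le \sum_y \sigma_2(y)\log\frac{\ell(y)}{\sigma_2(y)} \le \log r .
\]
In particular $0 \le I(x';y')=\E_R\psi \le \log r$. Furthermore, $\psi-2\log|N|$ is a function of $x$ plus a function of $y$.
Hence if $\pi$ is the distribution of $(x,y)$ then
$2(\E_\pi\log|N|-\E_R\log|N|)=\E_\pi\psi-\E_R\psi \le \log r$.
\end{proof}

Replacing $(x,y)$ by $(x',y')$ is called \emph{recoupling given $w$}.

Let $\mu$ be a distribution on $U \times V$ with positive marginals $\mu_1$ and $\mu_2$. For $Z \subseteq [m]$, let $\mu_Z$ be the
distribution on $U^m \times V^m$ in which the pairs $(u_i,v_i)$ are independent, with distribution $\mu$ for $i \in Z$ and
$\mu_1 \times \mu_2$ for $i \notin Z$.

\begin{lem}\label{le:corr}
Let $\Phi$ be a convex combination of functions of the form $Z \mapsto \E_{\mu_Z}N(u,v)$, where each $N$ is a $U^m \times V^m$ matrix of rank at most $r$
with entries in $[0,1]$. Then there is a set $Z$ with $|Z| \ge m/8$ and
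\[
\Phi(Z) \ge \Phi(\emptyset)^6/r^3-e^{-m/32}.
\]
\end{lem}

\begin{proof}
Consider the polynomial $\varphi(p)=\sum_Z p^{|Z|}(1-p)^{m-|Z|}\Phi(Z)$.
We claim that $|\varphi(p)| \le \sqrt r$ for every complex $p$ with $|p| \le 1$. It suffices to check this for a single matrix $N$.

Let $C_0(u,v)=\sqrt{\mu_1(u)\mu_2(v)}$ and $C(u,v)=\mu(u,v)/C_0(u,v)$ for $u \in U$, $v \in V$.
The operator norm of $C$ is at most 1 by the Cauchy--Schwarz inequality. Also, $C$ maps the unit vector $\sqrt{\mu_2}$ to $\sqrt{\mu_1}$,
and its transpose maps $\sqrt{\mu_1}$ to $\sqrt{\mu_2}$. Thus $C-C_0$ has norm at most 1, it vanishes on $\sqrt{\mu_2}$, and its range is orthogonal to $\sqrt{\mu_1}$.
It follows that $C_p=C_0+p(C-C_0)$ has norm at most 1, and so does $C_p^{\otimes m}$. Now
\[
\varphi(p)=\sum_{u \in U^m,\ v \in V^m} C_p^{\otimes m}(u,v)\cdot C_0^{\otimes m}(u,v)N(u,v).
\]
The matrix with entries $C_0^{\otimes m}(u,v)N(u,v)$ has rank at most $r$ and Frobenius norm at most 1, so its trace norm is at most $\sqrt r$. This proves the claim.

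The map $\zeta \mapsto 3/8+(\zeta+1/\zeta)/16$ takes the circle $|\zeta|=1$ to the interval $[1/4,1/2]$ and the circle $|\zeta|=9$ into the unit disk.
It takes $-(3+\sqrt8)$ to 0, and $3+\sqrt 8<9^{5/6}$. Hadamard's three circles theorem, applied to the composition of $\varphi/\sqrt r$ with this map, gives
a $p \in [1/4,1/2]$ with $\varphi(p)/\sqrt r \ge (\varphi(0)/\sqrt r)^6$. Thus $\varphi(p) \ge \Phi(\emptyset)^6/r^3$.
Finally, $\varphi(p)$ is the expectation of $\Phi(Z) \in [0,1]$ for a random set $Z$ containing each element with probability $p$,
and $\Pr[\,|Z|<m/8\,] \le e^{-m/32}$ by Hoeffding's inequality.
\end{proof}

\section{A lower bound for precision}\label{sec:main}

In this section we prove the trade-off between rank and precision. No attempt is made to optimize the constant $c=10^{-7}$.

\begin{thm}\label{th:main}
Let $\disc(g) \le 2^{-m}$ and $2 \le r \le 2^{cm/\log\tau}$. If $SEL_{g,m,\tau}$ has a sign-representation of rank at most $r$ and precision $B$, then
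\[
B+\log r>\frac{2^\tau}{48\,m\,r}.
\]
\end{thm}

The plan is as follows. We scale the representation so that its interior entries are at most 1 and many of them equal 1.
Small precision implies that the entries with $a \le b$ are bounded as well, except in a few rows. By small discrepancy, these entries are
tiny on average if the selected pair $(u_i,v_i)$ is drawn from the hard distribution. Recoupling then produces many large interior entries
whose rows and columns meet each other only in tiny entries. They form a perturbed identity matrix, which cannot have small rank.

\begin{proof}
Let $M$ be the representation, and suppose that $T \ge 48mr(B+\log r)$. In particular, $T \ge 48m$. Note also that
$1 \le \log r \le \log r\log\tau \le cm$, and so $m \ge 10^7$.

Fix $\mu$ with $\disc_\mu(g) \le 2^{-m}$. Deleting elements of $U$ and $V$ if necessary, we may assume that its marginals $\mu_1$ and $\mu_2$ are positive.
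Let $\rho_1$ be the product of the uniform distribution on $Q$ and $\mu_1^m$. This is a distribution on the rows.
Define $\rho_2$ on the columns in the same way from $\mu_2$.
A distribution on the interior entries is \emph{balanced} if its marginals are pointwise at most $2\rho_1$ and $2\rho_2$.
For a balanced distribution it holds that
\begin{equation}\label{eq:marg}
H(a) \ge m\tau-1, \qquad H(b) \ge m\tau-1.
\end{equation}

\begin{lem}\label{le:scale}
Multiplying the rows and columns of $M$ by positive numbers one can get a matrix $N$ such that
\begin{itemize}
\item[a)] $0<N \le 1$ on the interior entries, and $|N| \le 2^{4B}$ everywhere,
\item[b)] $N=1$ on the support of some balanced distribution.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ be uniform on $\set{0,\ldots,T-2}^m$, let $b=a+{\bf 1}$, and let $(u,v)$ be independent of $a$ with distribution $\mu_\emptyset$.
As $T \ge 48m$, the resulting distribution $\pi_0$ has marginals at most $\frac32\rho_1$ and $\frac32\rho_2$.
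So the linear program of maximizing $\E_\pi\log M$ over balanced distributions $\pi$ is feasible, and its value is at most $B$.
The dual program is to minimize $\gamma+2s$, where $s=\E_{\rho_1}\alpha+\E_{\rho_2}\beta$, subject to $\alpha,\beta \ge 0$ and
\[
\gamma+\alpha(x)+\beta(y) \ge \log M(x,y) \quad\text{for every interior entry } (x,y).
\]
Take an optimal solution, and let $N(x,y)=2^{-\gamma-\alpha(x)-\beta(y)}M(x,y)$.
Then $0<N \le 1$ on the interior entries, and part \emph{b)} holds by complementary slackness.
Averaging the constraints over $\pi_0$ gives $\gamma+\frac32 s \ge 0$. Together with $\gamma+2s \le B$ this implies $s \le 2B$ and $\gamma \ge -3B$.
Hence $|N| \le 2^{3B}|M| \le 2^{4B}$.
\end{proof}

The next lemma is the only place where the bound on the precision is used.

\begin{lem}\label{le:exc}
There is a set of \emph{exceptional} rows, of $\rho_1$-measure at most $1/12$, such that $|N(x,y)| \le 2r$ whenever $x$ is not exceptional and $a \le b$.
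\end{lem}

\begin{proof}
By Lemma~\ref{le:basis}, $N(x,y)=\langle p(x),q(y)\rangle$ with $p(x) \in [-1,1]^r$ and $q(y) \in [-2^{4B},2^{4B}]^r$.
The set $Q$ is partitioned into at most $mT^{m-1}$ lines $a^0,a^0+{\bf 1},a^0+2\cdot{\bf 1},\ldots$, where $a^0$ has a zero coordinate.
Fix a line and a value of $u$. Start a list with the $r$ unit coordinate vectors multiplied by $2^{-4B}$, and append the vectors
$p(a^0,u),p(a^0+{\bf 1},u),\ldots$ one by one.
The \emph{volume} of the list is the largest absolute value of a determinant formed by $r$ of its members.
It starts at $2^{-4Br}$, it never decreases, and it never exceeds $r^r$.
Call a row exceptional if appending its vector more than doubles the volume.
There are at most $r(4B+\log r)$ such rows for the given line and $u$, so the exceptional rows have measure at most $mr(4B+\log r)/T \le 1/12$.

Let $x=(a,u)$ be any other row, and let $y=(b,v)$ with $a \le b$. By Cramer's rule, $p(x)$ is a combination of $r$ earlier members of its list with coefficients in $[-2,2]$.
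Each earlier member has inner product at most 1 with $q(y)$ in absolute value. This is clear for the initial vectors.
For $p(a-j\cdot{\bf 1},u)$ with $j \ge 1$ the inner product is an interior entry of $N$.
\end{proof}

For $a<b$ and $S \subseteq [m]$, the \emph{hybrid} of $(a,b,S)$ is the vector $t \in Q$ that agrees with $a$ on $S$ and with $b$ on the complement $\bar S$.
Given a distribution $\pi$ on the interior entries, we always take $S$ to be uniform and independent of the entry, and $t$ to be the hybrid.
Let $\pi^*$ be the distribution in which $(a,b)$ is distributed as in $\pi$, and $(u,v)$ is independent of $(a,b)$ with distribution $\mu_\emptyset$.

\begin{lem}\label{le:spread}
There is a balanced distribution $\pi$ such that
\begin{itemize}
\item[a)] $\E_\pi\log N \ge -\Lambda$, where $\Lambda=402\log\tau\log r$,
\item[b)] $H(t \mid S) \ge m\tau-1-m/200$,
\item[c)] $D(\pi\,\|\,\pi^*) \le 2\log r+2$.
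\end{itemize}
\end{lem}

\begin{proof}
We start with the distribution of Lemma~\ref{le:scale} \emph{b)} and recouple it several times. Each time the product of the conditional supports will consist of interior entries.
So Lemma~\ref{le:couple} applies, and the distribution stays balanced. There will be at most $800\log\tau+3$ recouplings, which gives part \emph{a)}.

Let $\theta_i$ be the longest common prefix of the $\tau$-bit binary forms of $a_i$ and $b_i$, and denote its length by $\tau-1-\ell_i$.
The prefix is followed by 0 in $a_i$ and by 1 in $b_i$, and then by $\ell_i$ further bits.
First recouple given $\theta=(\theta_1,\ldots,\theta_m)$. The new pair still has $a<b$ and common prefixes $\theta$. For the new pair,
\[
H(\theta_i) \le \log\tau+\tau-1-\E\ell_i, \qquad H(a_i,b_i) \le H(\theta_i)+2\,\E\ell_i,
\]
and
\[
H(a,b)=H(\theta)+H(a \mid \theta)+H(b \mid \theta)-I(a;b \mid \theta) \ge H(a)+H(b)-H(\theta)-\log r .
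\]
Let $\Delta=\sum_i H(a_i,b_i)-H(a,b)$. This quantity is nonnegative for every distribution. By (\ref{eq:marg}) and the inequalities above,
\[
\Delta \le 2\sum_i\big(H(\theta_i)+\E\ell_i\big)-2m\tau+2+\log r \le 2m\log\tau-2m+2+\log r \le 2m\log\tau .
\]

Next let $J=I(a;b \mid t,S)$. As long as $J>m/200$, recouple given $(t,S)$, and then discard $t$ and $S$ and draw them afresh.
We show that such a round decreases $\Delta$ by at least $m/400$.
Given $(t,S)$, every possible $a$ equals $t$ on $S$ and is smaller than $t$ on $\bar S$, and every possible $b$ equals $t$ on $\bar S$ and is larger than $t$ on $S$.
So the new pair satisfies $a'<b'$, and the hybrid of $(a',b',S)$ is $t$.
The pair $(a'_i,b'_i)$ equals $(t_i,b'_i)$ if $i \in S$, and $(a'_i,t_i)$ otherwise. Hence it has the same distribution as $(a_i,b_i)$,
and the sum in $\Delta$ does not change. On the other hand,
\begin{align*}
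H(a,b)=H(a,b \mid S)&=H(t \mid S)+H(a \mid t,S)+H(b \mid t,S)-J,\\
H(a',b') \ge H(a',b' \mid S)&\ge H(t \mid S)+H(a \mid t,S)+H(b \mid t,S)-\log r .
\end{align*}
Thus $H(a,b)$ increases by at least $J-\log r \ge m/400$. After at most $800\log\tau$ rounds we have $J \le m/200$.

For a fixed set $S$, the pair $(a,t)$ carries the same information as $(a,b_{\bar S})$, the pair $(b,t)$ carries the same information as $(b,a_S)$,
and $t$ is a function of $(a,b)$. Therefore
\[
H(t)=H(a)+H(b_{\bar S} \mid a)+H(b)+H(a_S \mid b)-H(a,b)-I(a;b \mid t).
\]
Since $H(b_S \mid a)+H(b_{\bar S} \mid a) \ge H(b \mid a)$, the average of $H(b_{\bar S} \mid a)$ over $S$ is at least $H(b \mid a)/2$.
Similarly, the average of $H(a_S \mid b)$ is at least $H(a \mid b)/2$. Averaging the identity over $S$ gives
\[
H(t \mid S) \ge \tfrac12\big(H(a)+H(b)\big)-J,
\]
and part \emph{b)} follows from (\ref{eq:marg}).

Finally, recouple given $a$, and then given $b$. The first step preserves the distribution of $(a,b)$ and achieves $I(u;b \mid a) \le \log r$.
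The second step preserves the distribution of $(a,u,b)$ and achieves $I(v;a,u \mid b) \le \log r$. In particular, part \emph{b)} remains true.
Let $\pi_1$ and $\pi_2$ be the row and column marginals of the final distribution $\pi$. By the chain rule,
\[
D(\pi\,\|\,\pi^*) \le I(u;b \mid a)+D(\pi_1\,\|\,\rho_1)+I(v;a,u \mid b)+D(\pi_2\,\|\,\rho_2) \le 2\log r+2 . \qedhere
\]
\end{proof}

Fix this distribution $\pi$. Let $N'$ be obtained from $N$ by replacing the exceptional rows with zeros. It has rank at most $r$.
For $a<b$ and $Z \subseteq [m]$ put
\[
A_Z(a,b)=\E_{\mu_Z}N'\big((a,u),(b,v)\big) \in [0,1].
\]
Let $\epsilon=2^{-m/100}$.

\begin{lem}\label{le:flower}
There are a set $Z \subseteq [m]$, a number $K \ge \epsilon\, 2^{m/16}/(m+1)$ and pairs $a^1<b^1,\ldots,a^K<b^K$ in $Q$ such that
\begin{itemize}
\item[a)] $A_Z(a^k,b^k) \ge \epsilon$ for every $k$,
\item[b)] if $k \ne l$ then $a^k \le b^l$, and $\set{i : a^k_i=b^l_i}$ is a nonempty subset of $Z$.
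\end{itemize}
\end{lem}

\begin{proof}
Let $\omega=T^m\Pr[t \mid S]$, evaluated at the hybrid and the set of a triple $(a,b,S)$. Call the triple \emph{typical} if $\omega \le 2^{m/16}$.
By Lemma~\ref{le:spread} \emph{b)}, $\E\log\omega \le 1+m/200$. The negative part of $\log\omega$ has expectation at most 1, because $\omega\log(1/\omega) \le 1$.
So the positive part has expectation at most $2+m/200$, and by Markov's inequality the triple is typical with probability at least $5/6$.

As $\log N \le 0$ on the interior entries, Lemma~\ref{le:spread} \emph{a)} shows that $N(x,y) \ge 2^{-6\Lambda}$ with probability at least $5/6$.
As $\pi$ is balanced, $x$ is exceptional with probability at most $1/6$.
Thus the event $G$ that $(a,b,S)$ is typical and $N'(x,y) \ge 2^{-6\Lambda}$ has $\pi(G) \ge 1/2$.
The data processing inequality gives $\pi(G)\log(1/\pi^*(G)) \le D(\pi\,\|\,\pi^*)+1$, and so $\pi^*(G) \ge 1/(64r^4)$ by Lemma~\ref{le:spread} \emph{c)}.

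Let $\chi$ be the indicator of typical triples, and let $\Phi(Z)=\E\,\chi(a,b,S)A_Z(a,b)$. We have shown that $\Phi(\emptyset) \ge 2^{-6\Lambda}/(64r^4)$.
By Lemma~\ref{le:corr} there is a set $Z$ with $|Z| \ge m/8$ and
\[
\Phi(Z) \ge 2^{-36\Lambda-36}\,r^{-27}-e^{-m/32} \ge 2^{-15000\,cm}-\epsilon \ge 2\epsilon .
\]
Hence with probability at least $\epsilon$ the triple is typical and $A_Z(a,b) \ge \epsilon$.

Consider the pairs $(t,S)$ arising from such triples. Each has probability at most $2^{-m}2^{m/16}T^{-m}$, so there are at least $\epsilon\,2^{m-m/16}T^m$ of them.
Classify them according to $t$, $S \setminus Z$ and $|S|$. There are at most $T^m2^{m-|Z|}(m+1)$ classes, so some class
$(t,S_1),\ldots,(t,S_K)$ has $K \ge \epsilon\,2^{m/16}/(m+1)$ members.
Choose $a^k<b^k$ with $A_Z(a^k,b^k) \ge \epsilon$ such that the hybrid of $(a^k,b^k,S_k)$ is $t$.
Then $a^k \le t \le b^l$, and $a^k_i=b^l_i$ iff $i \in S_k \setminus S_l$.
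For $k \ne l$ this set is nonempty, as $S_k$ and $S_l$ are distinct and have the same size. It is contained in $Z$, as they agree outside $Z$.
\end{proof}

Draw $(u,v)$ from $\mu_Z$, and consider the $K \times K$ matrix $W$ with entries $W_{kl}=N'\big((a^k,u),(b^l,v)\big)$. It has rank at most $r$.
Its diagonal entries lie in $[0,1]$, and $\E\tr W \ge K\epsilon$.

Let $k \ne l$, and let $i \in Z$ be the first index with $a^k_i=b^l_i$. By the definition of $SEL$ we have $|W_{kl}|=g(u_i,v_i)W_{kl}$, and by Lemma~\ref{le:exc} we have $|W_{kl}| \le 2r$.
If all the other pairs $(u_j,v_j)$ are fixed, then $(u_i,v_i)$ has distribution $\mu$, and $W_{kl}$ is a $U \times V$ matrix of rank at most $r$.
Lemma~\ref{le:basis} \emph{b)} gives $\E|W_{kl}| \le 8r^22^{-m}$, and therefore $\E W_{kl}^2 \le 16r^32^{-m}$.

A matrix of rank at most $r$ satisfies $(\tr W)^2 \le r\sum_{k,l}W_{kl}^2$. Taking expectations and dividing by $K^2$, we get
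\[
2^{-m/50}=\epsilon^2 \le \frac rK+16r^42^{-m} \le r(m+1)2^{-m/20}+16r^42^{-m}.
\]
This is false for $r \le 2^{cm}$ and $m \ge 10^7$, and the theorem follows.
\end{proof}

\section{Lower bounds for circuits, decision lists and protocols}\label{sec:appl}

In this section we combine Theorem~\ref{th:main} with Proposition~\ref{pr:upper}. First we bound the rank and the precision of the sign-representations
provided by each model. Part \emph{c)} below is the exponentiation argument of~\cite{HLT, HP}, with the size of the numbers recorded.

\begin{lem}\label{le:prec}
Let the variables of $f$ be split into two groups in any way, and let $s \ge 2$.
\begin{itemize}
\item[a)] A $\TM$ circuit of size $s$ gives a sign-representation of rank at most $s+1$ and precision $O(s\log s)$.
\item[b)] A sign-representation over $\set{1,2}$ with $s$ terms and degree $d$ gives one of rank at most $s$ and precision $O(s(d+\log s))$.
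\item[c)] A max-plus representation by $s$ functions with values in $[-W,W]$, where $W \ge 1$, gives one of rank at most $s$ and precision $O(W\log s)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that a real combination of $s$ integer-valued functions $\phi_j$, with $|\phi_j| \le 2^d$, has the sign of $f$.
Then the system $f(z)\sum_j \gamma_j\phi_j(z) \ge 1$ in the unknowns $\gamma_j$ is feasible. It has a solution in which some unknowns are zero and the others are determined by a nonsingular square
subsystem of equations. By Cramer's rule $|\gamma_j| \le s!\,2^{sd}$, so the corresponding combination has precision $O(s(d+\log s))$.

For part \emph{a)}, apply this to the bottom gates and the constant 1. If the absolute values of the weights of a gate add up to $W$, then its matrix has at most $W+1$ distinct rows.
For part \emph{b)}, apply it to the monomials, which have rank one.

For part \emph{c)}, let $L_j$ be the affine functions and $o_j$ their labels. The sum $\sum_j o_j(2s)^{L_j}$ has rank at most $s$.
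The terms whose label is not $f(z)$ add up to at most half of the largest term in absolute value. So the sum has the sign of $f$, and its absolute value is between $(2s)^{-W}/2$ and $s(2s)^W$.
\end{proof}

\begin{thm}\label{th:sep}
For every sufficiently large $n$ there are explicit $n$-variable functions $f_1$, $f_2$, $f_3$ with the following properties.
\begin{itemize}
\item[a)] The function $f_1$ has a sign-representation over $\set{1,2}$ with $O(n)$ terms, and requires $\TM$ circuits of size $2^{\Omega(\sqrt n/\log n)}$.
Every sign-representation of $f_1$ over $\set{1,2}$ has $2^{\Omega(\sqrt n/\log n)}$ terms or degree $2^{\Omega(\sqrt n)}$.
\item[b)] The function $f_2$ has a linear decision list of length $O(n)$, and requires $\TM$ circuits of size $2^{\Omega(n^{1/4}/\log n)}$.
In every linear decision list for $f_2$ the product of the length and the weight is $2^{\Omega(n^{1/4}/\log n)}$.
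\item[c)] It holds that $NN(f_3)=O(n)$, and $f_3$ requires $\TM$ circuits of size $2^{\Omega(n^{1/4}/\log n)}$.
Every max-plus representation of $f_3$ has $2^{\Omega(n^{1/4}/\log n)}$ functions or a coefficient of absolute value $2^{\Omega(n^{1/4})}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\tau=m$, let $\disc(g) \le 2^{-m}$, and let $r=\lfloor 2^{cm/\log m}\rfloor$. For large $m$, Theorem~\ref{th:main} shows that every sign-representation of
$SEL_{g,m,m}$ of rank at most $r$ has precision at least $2^{m/2}$. By Lemma~\ref{le:prec}, the following hold for every extension of this function.
Its $\TM$ circuits have size at least $r$. Its sign-representations over $\set{1,2}$ with at most $r$ terms have degree $2^{\Omega(m)}$.
In its max-plus representations by at most $r$ functions, some function takes a value of absolute value $2^{\Omega(m)}$.

For part \emph{a)}, take $g$ from Proposition~\ref{pr:gadget} \emph{a)} with $k=O(m)$, and the extension from Proposition~\ref{pr:upper} \emph{a)}.
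It has $O(m^2)$ variables and $O(m^2)$ terms. Choose $m=\Theta(\sqrt n)$ and add dummy variables.

For parts \emph{b)} and \emph{c)}, take $g=OMB_k$ with $k=O(m^3)$, and the functions $f$ and $f'$ from Proposition~\ref{pr:upper}.
They have $O(m^4)$ variables, so we choose $m=\Theta(n^{1/4})$ and again add dummy variables. The lower bounds for $f$ carry over to $f'$ by fixing a variable.
Finally, a list with tests $\lambda_j$ and outputs $o_j$ computes the sign of the sum of $2^{-j}o_j$ over the true tests.
Thus a list of length $\ell$ and weight $W$ gives a $\TM$ circuit of size at most $\ell(W+1)$.
\end{proof}

Part \emph{a)} answers the question of~\cite{HP}, and part \emph{b)} answers the question of~\cite{CMMS}.
Part \emph{c)} separates the two classes of subfunctions considered in~\cite{DPR}. Indeed, negated Hamming distances from Boolean prototypes form a max-plus representation with small coefficients.
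So $f_3$ cannot be obtained by fixing and identifying variables in a function with polynomially many variables and polynomially many Boolean prototypes.

A private-coin protocol has \emph{bias} $\eta>0$ if it is correct with probability at least $(1+\eta)/2$ on every input.
Paturi and Simon~\cite{PS} showed that the least cost of a protocol with positive bias is the logarithm of the sign-rank, up to an additive constant.

\begin{thm}\label{th:bias}
For every $0<\delta<1/2$ there is a $c'>0$ and an explicit family of $n$-variable functions having protocols of cost $O(\log n)$ with positive bias, such that
every protocol of cost at most $c'n^\delta/\log n$ has bias at most $2^{-2^{\Omega(n^{1-\delta})}}$.
\end{thm}

\begin{proof}
Take the extension from Proposition~\ref{pr:upper} \emph{a)} with $m=\lceil n^\delta\rceil$, $k=O(m)$ and $\tau=\Theta(n^{1-\delta})$, chosen so that $\disc(g) \le 2^{-m}$ and $2m(\tau+k) \le n$.
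Its sign-rank is $O(mk)=O(n)$, which gives the upper bound.

Consider a protocol of cost $d$ and bias $\eta$. The probability of each transcript is a function of $x$ times a function of $y$. So the expected output divided by $\eta$ is a sign-representation
of rank at most $2^{d+1}$ and precision $\log(1/\eta)$. If $c'$ is small enough then Theorem~\ref{th:main} applies, and it gives $\log(1/\eta) \ge 2^{\tau-O(m)}$. As $m=o(\tau)$, the bound follows.
\end{proof}

A protocol with positive bias that uses $s$ fair random bits has bias at least $2^{-s}$. Hence the protocols in Theorem~\ref{th:bias} need $2^{\Omega(n^{1-\delta})}$ random bits.

\section{Remarks and open problems}\label{open}

The factor $2^\tau$ in Theorem~\ref{th:main} cannot be improved, since after scaling (\ref{eq:sum}) has precision $O(2^\tau m\log K)$.
The factor $\log\tau$ in the bound on the rank comes from the number of rounds in Lemma~\ref{le:spread}, and we do not know whether it is needed.
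Removing it would improve the lower bound of Theorem~\ref{th:sep} \emph{a)} to $2^{\Omega(\sqrt n)}$.
The exponent $1/4$ in parts \emph{b)} and \emph{c)} could be improved by using a linear decision list with smaller discrepancy in place of $OMB_k$.

The sign-rank of our examples grows with $n$, although it can be made polylogarithmic while the $\TM$ lower bound stays superpolynomial
(take $m=\tau=\lceil\log^2 n\rceil$ and add dummy variables).
It would be interesting to decide whether every $2^n \times 2^n$ matrix of \emph{constant} sign-rank has a sign-representation with rank and precision polynomial in $n$.
The constructions of~\cite{GPS, KM} show that this may require increasing the rank.

Theorem~\ref{th:sep} shows that polynomials over $\set{1,2}$ of unrestricted degree form a class strictly larger than $\TM$.
The equivalence with $\TM$ can therefore not be used to compare different domains, and one may ask whether $\set{1,2}$ and $\set{1,3}$ give the same class in this case.
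Lemma~\ref{le:couple} may also be useful for other partial matrices, where the defined entries are too sparse for a direct application of Forster's theorem.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18, 2009.

\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 74, 2008.

\bibitem{BVW} H.~Buhrman, N.~Vereshchagin, and R.~de Wolf. On computation and communication with small bias. In \emph{Proc. CCC}, 2007.

\bibitem{BJ} M.~Bun and M.~Juvekar. UPP$^{\mathrm{cc}}$ is not closed under intersection. arXiv:2610.37634, 2026.

\bibitem{CMMS} A.~Chattopadhyay, M.~Mahajan, N.~S. Mande, and N.~Saurabh. Lower bounds for linear decision lists. \emph{Chicago J. Theoret. Comput. Sci.}, 2020.

\bibitem{CM} A.~Chattopadhyay and N.~S. Mande. A short list of equalities induces large sign-rank. \emph{SIAM J. Comput.}, 51, 2022.

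\bibitem{DPR} M.~DiCicco, V.~Podolskii, and D.~Reichman. Nearest neighbor complexity and Boolean circuits. In \emph{Proc. ITCS}, 2025. arXiv:2402.06740.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 65, 2002.

\bibitem{FKLMSS} J.~Forster, M.~Krause, S.~V. Lokam, R.~Mubarakzjanov, N.~Schmitt, and H.~U. Simon. Relations between communication complexity, linear arrangements, and computational complexity. In \emph{Proc. FSTTCS}, 2001.

\bibitem{GHR} M.~Goldmann, J.~H{\aa}stad, and A.~Razborov. Majority gates vs. general weighted threshold gates. \emph{Comput. Complexity}, 2, 1992.

\bibitem{GPS} J.~E. Goodman, R.~Pollack, and B.~Sturmfels. Coordinate representation of order types requires exponential storage. In \emph{Proc. STOC}, 1989.

\bibitem{HLT} P.~Hajnal, Z.~Liu, and Gy.~Tur\'an. Nearest neighbor representations of Boolean functions. \emph{Inform. and Comput.}, 285, 2022.

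\bibitem{HP} K.~A. Hansen and V.~V. Podolskii. Polynomial threshold functions and Boolean threshold circuits. \emph{Inform. and Comput.}, 240, 2015. ECCC TR13-021.

\bibitem{KM} R.~J. Kang and T.~M\"uller. Sphere and dot product representations of graphs. \emph{Discrete Comput. Geom.}, 47, 2012.

\bibitem{KSB} K.~M. Kilic, J.~Sima, and J.~Bruck. On the information capacity of nearest neighbor representations. In \emph{Proc. ISIT}, 2023.

\bibitem{LRWW} J.~Li, D.~Reichman, R.~Williams, and T.~Wu. New gate, weight and wire complexity bounds for sigmoid neural networks. arXiv:2611.21910, 2026.

\bibitem{PS} R.~Paturi and J.~Simon. Probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 33, 1986.

\bibitem{Pod} V.~V. Podolskii. Lower bound on weights of large degree threshold functions. \emph{Log. Methods Comput. Sci.}, 9(2), 2013.

\bibitem{Razborov} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.}, 67, 2003.

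\bibitem{RS} A.~A. Razborov and A.~A. Sherstov. The sign-rank of AC$^0$. \emph{SIAM J. Comput.}, 39, 2010.

\bibitem{RVR} D.~Russo and B.~Van Roy. Eluder dimension and the sample complexity of optimistic exploration. In \emph{Proc. NIPS}, 2013.

\bibitem{Sherstov} A.~A. Sherstov. The hardest halfspace. \emph{Comput. Complexity}, 30, 2021. arXiv:1902.01765.

\bibitem{Sinkhorn} R.~Sinkhorn. Diagonal equivalence to matrices with prescribed row and column sums. \emph{Amer. Math. Monthly}, 74, 1967.

\end{thebibliography}

\end{document}
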